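\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\clO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sS}{\mathscr{S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A short proof of the Rezaee--Swaminathan obstruction]{A short proof of the Rezaee--Swaminathan obstruction to smoothing stable maps}
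\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rezaee and Swaminathan showed that each ghost component of a smoothable stable map forces a linear relation among the derivatives of the map at the attaching nodes. We give a short proof of their theorem. It needs neither a resolution of the smoothing family nor the local equations $xy=t^m$ of its nodes. These are replaced by one elementary lemma about two ideals in a local ring.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the obstruction to smoothing stable maps found by Rezaee and Swaminathan \cite{RS}. Throughout, $X$ is a smooth projective variety over an algebraically closed field $k$. The characteristic is $0$ in \cite{RS}, but here it may be arbitrary. We first fix the terminology, which follows \cite{RS}.

\begin{Definition}[Stable map, ghost, effective sub-curve]
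Let $\sC$ be a connected reduced projective curve whose only singularities are nodes. A morphism $f:\sC\to X$ is a \emph{stable map} if its automorphism group is finite. Its \emph{ghost components} are the connected components of the union of those irreducible components of $\sC$ that $f$ contracts. Its \emph{effective sub-curve} $\sE$ is the union of the other irreducible components.
\end{Definition}

\begin{Definition}[Eventual smoothability]
A stable map is \emph{smoothable} if, in the moduli stack of stable maps to $X$, it belongs to the closure of the locus of maps with non-singular domain. It is \emph{eventually smoothable} if it becomes smoothable after composition with an embedding of $X$ in some smooth projective variety $X'$.
\end{Definition}

\begin{Definition}[Polar part, residue obstruction]
Let $C$ be a reduced projective curve and $p\in C$ a non-singular closed point. A rational function with at most a simple pole at $p$ has a \emph{polar part} in $\clO_C(p)|_p=T_{C,p}$. We write $\delta_{C,p}:T_{C,p}\to H^1(C,\clO_C)$ for the coboundary of the sequence $0\to\clO_C\to\clO_C(p)\to T_{C,p}\to0$.
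\end{Definition}

The result to be proved is \cite[Theorem~1.7]{RS}.

\begin{Theorem}[Rezaee--Swaminathan]\label{thm:main}
Suppose that $f:\sC\to X$ is a non-constant, eventually smoothable stable map with effective sub-curve $\sE$. Then for every ghost component $C$, with image $q\in X$, the map
\begin{align}\label{eqn:obstruction}
\bigoplus_{p\in C\cap\sE}\delta_{C,p}\otimes d(f|_\sE)_p:\bigoplus_{p\in C\cap\sE}T_{C,p}\otimes T_{\sE,p}\to H^1(C,\clO_C)\otimes T_{X,q}
\end{align}
fails to be injective.
\end{Theorem}

\subsection*{Outline of proof}
If some $d(f|_\sE)_p$ vanishes, there is nothing to prove. Otherwise, take a smoothing with parameter $t$ and write the map near $C$ in local coordinates at $q$. Subtract its value along a section through $C$, divide by the largest possible power of $t$, and restrict to $C$. The resulting function $h$ vanishes at one point but not everywhere, so it has a pole. The one local step, Lemma~\ref{lem:key}, says that a function with zero derivative along $\sE$ at $p$ acquires no pole at $p$ under this rescaling. It implies that the poles of $h$ are simple and point along the images of the maps $d(f|_\sE)_p$. The polar parts of $h$ then give a nonzero kernel vector.

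\subsection*{Relations to previous work}
The only earlier proof of Theorem~\ref{thm:main} in full generality that we know of is the one in \cite[\S3]{RS}. From it we take the overall plan: extract a rational function on $C$ from a smoothing, and use the vanishing of its polar parts in $H^1(C,\clO_C)\otimes T_{X,q}$.

The difference is that \cite{RS} computes these polar parts. To do so, it chooses an \'etale local model $xy=t^{m_p}$ at each node and resolves the singularities of the total space. It then identifies tangent lines along the exceptional chains, and moves a residue down each chain by an induction of length $\min_p m_p$. None of these steps occurs below. The theorem only requires the directions of the polar parts and the fact that one of them is nonzero. Once the trivial case is set aside, both can be seen in the Zariski local rings of the original family. The standard results we use are Hensel's lemma, Krull's intersection theorem and the equality $H^0(C,\clO_C)=k$.

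Algebraic geometry: In genus $1$ the theorem is due to Vakil \cite[Lemma~5.9]{Vakil}, and Neff \cite{Neff} treats a related genus $1$ condition by residues over artinian rings. Magnifying the target until a contracted curve becomes non-constant is a familiar idea. It underlies the compactification of Kim, Kresch and Oh \cite{KKO}, which \cite{RS} names as a likely source of obstructions. Our rescaling is an elementary instance of it.

Symplectic geometry: Obstructions in low genus were found by Ionel \cite{Ionel}, Zinger \cite{Zinger} and Niu \cite{Niu}. Ghosts of any genus with one or two attaching points are treated by Doan and Walpuski \cite{DW} and by Ekholm and Shende \cite{ES}, and an orbifold version appears in \cite{HKTY}. In \cite{ES}, a nonzero derivative at a node forces winding number one on the adjacent neck. The simplicity of the poles of $h$ can be viewed as an algebraic counterpart of that principle. Our proof uses no result from any of the papers discussed here.

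\subsection*{Structure of the paper}
Section~\ref{sec:examples} shows the rescaling in two examples. Section~\ref{sec:proof} contains the whole proof and does not depend on them.

\subsection*{Conventions}
Sub-curves carry the reduced structure, and tensor products are over $k$. We write $\clO_{S,p}$, $\fm_{S,p}$ and $T_{S,p}$ for the local ring of a scheme $S$ at $p$, its maximal ideal and the Zariski tangent space. A vector-valued function is regular, or has at most a simple pole, if this holds for each of its components.

\section{Two examples of rescaling}\label{sec:examples}

\subsection{A smoothing built from a rational function}
The following construction runs the proof backwards; see \cite{RS-construct} for general constructions of smoothings. Let $C$ be a smooth projective curve of positive genus, and let $h:C\dashrightarrow k^N$ be a non-constant rational function with simple poles. Blow up $C\times\bA^1$ at $(p,0)$ for each pole $p$. Then $[1:th]$ defines a morphism to $\bP^N$. Over $t=0$ it is a stable map $f$ with ghost component $C$.

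If $y$ is a local coordinate at $p$, then $x=t/y$ is a coordinate on the exceptional curve, and $th=x\cdot(yh)$. So $d(f|_\sE)_p(\partial_x)$ is the coefficient of $1/y$ in $h$. Dividing the map by $t$ recovers $h$, whose poles point along the branches of $f(\sE)$.

\subsection{The role of a nonzero derivative}
On the surface $xy=t$, let $C=\{x=0\}$ and $\sE=\{y=0\}$. The map $x^2$ vanishes to order $2$ along $C$, and $x^2/t^2$ restricts to $1/y^2$, which has a double pole. The map $(x,x^2)$ is an immersion on $\sE$ and vanishes only to order $1$ along $C$. It rescales to $(1/y,0)$. Thus a component with nonzero derivative stops the rescaling before terms of higher order can produce poles. Lemma~\ref{lem:key} proves this in general.

\section{Proof of the main result}\label{sec:proof}

Let $f$, $C$ and $q$ be as in Theorem~\ref{thm:main}. Put $P=C\cap\sE$ and $C^\circ=C\setminus P$. Since distinct ghost components are disjoint, $C^\circ$ is open in $\sC$. Since $\sC$ is connected and $f$ is non-constant, $P$ is non-empty. Each $p\in P$ is a node with one branch in $C$ and one in $\sE$.

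\subsection{Two reductions}
Replacing $X$ by $X'$ composes \eqref{eqn:obstruction} with an injection, so we may assume that $f$ is smoothable. If some $d(f|_\sE)_p$ has a kernel, then so does \eqref{eqn:obstruction}. We may therefore also assume that
\begin{align}\label{eqn:immersion}
d(f|_\sE)_p\text{ is injective for every }p\in P.
\end{align}

\subsection{Smoothing family and a section}
Let $R=k[[t]]$. Smoothability gives a flat projective family $\sS\to\Spec R$, with special fibre $\sC$ and smooth connected generic fibre, and a $k$-morphism $F:\sS\to X$ extending $f$. (In a chart of the moduli stack, take an irreducible curve through $f$ that meets the locus of smooth domains, normalize it, and complete.) By flatness $\sS$ is integral, so we regard its local rings as subrings of its function field. As $C^\circ$ is open in $\sC$, we have
\begin{align}\label{eqn:mod-t}
\clO_{\sS,s}/t\clO_{\sS,s}=\clO_{C,s}\quad\text{for every point }s\in C^\circ,\text{ closed or not.}
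\end{align}

Pick a non-singular closed point $c\in C^\circ$. The family is smooth at $c$, so Hensel's lemma \cite[18.5.17]{EGA} provides a section through $c$, that is, a local $R$-algebra homomorphism $\sigma:\clO_{\sS,c}\to R$. Choose local coordinates $z_1,\dots,z_N\in\fm_{X,q}$, use them to identify $T_{X,q}$ with $k^N$, and set
\begin{align*}
G_i=F^*z_i-\sigma(F^*z_i),\qquad G=(G_1,\dots,G_N).
\end{align*}
Each $G_i$ is regular near $C$ and satisfies $\sigma(G_i)=0$. Since $\sigma(F^*z_i)\in tR$, the restriction of $G_i$ to $\sC$ is $f^*z_i$. In particular $G$ vanishes on $C$, while $G\neq0$ by \eqref{eqn:immersion}.

\subsection{Rational function from rescaling}
Let $l$ be the largest integer such that $G/t^l$ is regular at every point of $C^\circ$. It exists because $\bigcap_jt^j\clO_{\sS,c}=0$ by Krull's intersection theorem \cite[Corollary~10.18]{AM}, and $l\ge1$ by \eqref{eqn:mod-t}. Define
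\begin{align*}
h=(h_1,\dots,h_N)=(G/t^l)|_{C^\circ}.
\end{align*}
This is a rational function on $C$ with values in $T_{X,q}$, regular away from $P$.

\begin{Lemma}[Existence of a pole]\label{lem:pole}
The function $h$ has a pole at some point of $P$.
\end{Lemma}
\begin{proof}
Otherwise $h$ is constant, because $C$ is connected, reduced and projective. From $t^l\sigma(G/t^l)=\sigma(G)=0$ we get $h(c)=0$, so $h=0$. By \eqref{eqn:mod-t}, $G/t^{l+1}$ is then regular at every point of $C^\circ$, contrary to the choice of $l$.
\end{proof}

\begin{Proposition}[Direction of the poles]\label{prop:direction}
At each $p\in P$, the function $h$ has at most a simple pole, and its polar part equals $(\id\otimes\, d(f|_\sE)_p)(\xi_p)$ for some $\xi_p\in T_{C,p}\otimes T_{\sE,p}$.
\end{Proposition}

We prove this in \S\ref{subsec:key}, after deducing the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
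The sequence $0\to\clO_C\to\clO_C(P)\to\bigoplus_{p\in P}T_{C,p}\to0$ gives the exact sequence
\begin{align*}
H^0(C,\clO_C(P))\otimes T_{X,q}\to\bigoplus_{p\in P}T_{C,p}\otimes T_{X,q}\xrightarrow{\ \bigoplus\delta_{C,p}\otimes\id\ }H^1(C,\clO_C)\otimes T_{X,q},
\end{align*}
in which the first map takes polar parts. By Proposition~\ref{prop:direction}, $h$ lies in the first space, and so \eqref{eqn:obstruction} sends $\xi=(\xi_p)_{p\in P}$ to zero. By Lemma~\ref{lem:pole}, $\xi\neq0$.
\end{proof}

\subsection{Key computation in a local ring}\label{subsec:key}
Fix $p\in P$. In the ring $A=\clO_{\sS,p}$, consider the ideals
\begin{align*}
I=\ker(A\to\clO_{C,p})\quad\text{and}\quad J=(G_1,\dots,G_N).
\end{align*}
The ideal $I$ is prime and contains $t$ and $J$. The localization $B=A_I$ is the local ring of $\sS$ at the generic point of the component of $C$ through $p$, and this point lies in $C^\circ$. So $B/tB$ is the fraction field of $\clO_{C,p}$, by \eqref{eqn:mod-t}. Together with the definition of $l$, this gives
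\begin{align}\label{eqn:B}
A\cap tB=I\quad\text{and}\quad J\subset t^lB.
\end{align}
For $b\in B$, we write $b|_C$ for its class in $B/tB$.

\begin{Lemma}[No derivative, no pole]\label{lem:key}
If $u\in J$ and $d(u|_\sE)_p=0$, then $(u/t^l)|_C$ is regular at $p$.
\end{Lemma}
\begin{proof}
By \eqref{eqn:immersion}, restriction to $\sE$ maps $J$ onto $\fm_{\sE,p}$, and hence $J^2$ onto $\fm_{\sE,p}^2$. Two elements of $I$ with the same restriction to $\sE$ differ by a multiple of $t$, because $\sC$ is reduced. Therefore
\begin{align*}
I=J+tA\quad\text{and}\quad u\in J^2+tA\subset IJ+tA.
\end{align*}
Write $u=v+t^jw$ with $v\in IJ$, $w\in A$ and $1\le j\le l$, taking $j$ as large as possible.

Suppose that $j<l$. Since $t^jw=u-v\in J$, \eqref{eqn:B} gives $w\in A\cap tB=I=J+tA$. As $t^j\in I$, it follows that $t^jw\in IJ+t^{j+1}A$, which contradicts the choice of $j$.

So $j=l$. By \eqref{eqn:B} we have $v\in IJ\subset t^{l+1}B$, and thus $(u/t^l)|_C=w|_C\in\clO_{C,p}$.
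\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:direction}]
Let $y\in A$ restrict to a local coordinate on $C$ at $p$. Both $y$ and $G_i$ vanish at $p$, so Lemma~\ref{lem:key} applies to $u=yG_i$. Hence $y|_C\cdot h_i$ is regular at $p$, and $h$ has at most a simple pole there.

Next, let $\alpha$ be a linear form on $T_{X,q}=k^N$ that vanishes on the image of $d(f|_\sE)_p$. Lemma~\ref{lem:key} applies to $u=\alpha(G)$, so $\alpha(h)$ is regular at $p$. The polar part of $h$ is therefore killed by $\id\otimes\,\alpha$ for every such $\alpha$. This means that it lies in the image of $\id\otimes\, d(f|_\sE)_p$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We close with two remarks that are not needed for it.

\begin{Remark}[Beyond nodal curves]
The argument applies to any integral flat projective family over $k[[t]]$, with a map to $X$, whose special fibre $\sC$ is a connected reduced curve, provided that the ghost component $C\neq\sC$ is non-singular at the points of $P$. In particular, $\sE$ may be singular at these points, in which case there is no local model $xy=t^m$. The only thing to add is that \eqref{eqn:immersion} still makes $J\to\fm_{\sE,p}$ surjective, by Nakayama's lemma.
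\end{Remark}

\begin{Remark}[The explicit kernel vector]
The proof in \cite{RS} also expresses a kernel vector through the local models $\widehat A\simeq k[[x,y,t]]/(xy-t^{m_p})$, where $x$ and $y$ are coordinates on $\sE$ and $C$ respectively. Given these models, that formula too can be obtained without a resolution.

The substitution $x=t^{m_p}/y$ defines a homomorphism $A\to k((y))[[t]]$ which, modulo $t$, is Taylor expansion on $C$. It sends $A\setminus I$ to units, so it extends to $B$. For $j\le l$, the Laurent series of $(G/t^j)|_C$ at $p$ is thus the coefficient of $t^j$ in $G(t^{m_p}/y,y,t)$. This coefficient has no pole if $j<m_p$, and it has polar part $y^{-1}d(f|_\sE)_p(\partial_x)$ if $j=m_p$. Lemma~\ref{lem:pole} now gives $l\ge m:=\min_pm_p$. Taking $j=m$ shows that
\begin{align*}
\sum_{p\,:\,m_p=m}\partial_y\otimes\partial_x
\end{align*}
lies in the kernel of \eqref{eqn:obstruction}, as in \cite[Corollary~3.6]{RS}. Here \eqref{eqn:immersion} can be dropped. The construction of $h$ used it only to ensure $G\ne0$, which always holds because $f$ contracts no component of $\sE$. When \eqref{eqn:immersion} does hold, we get $l=m$, and $h$ is the rational function of \cite{RS} up to an additive constant.
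\end{Remark}

\begin{thebibliography}{99}

\bibitem{AM}
M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem{DW}
A.~Doan and T.~Walpuski, \emph{Counting embedded curves in symplectic $6$-manifolds}, arXiv:1910.12338.

\bibitem{ES}
T.~Ekholm and V.~Shende, \emph{Ghost bubble censorship}, arXiv:2212.05835.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem{HKTY}
K.~Honda, R.~Krutowski, Y.~Tian and T.~Yuan, \emph{Obstructions to smoothing orbicurves and orbifold Hecke algebras}, arXiv:2607.11572.

\bibitem{Ionel}
E.-N. Ionel, \emph{Genus $1$ enumerative invariants in $\bP^n$ with fixed $j$ invariant}, Duke Math. J. \textbf{94} (1998).

\bibitem{KKO}
B.~Kim, A.~Kresch and Y.-G. Oh, \emph{A compactification of the space of maps from curves}, arXiv:1105.6143.

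\bibitem{Neff}
A.~Neff, \emph{Residues and Gorenstein contractions of genus one curves}, with an appendix by A.~Neff and J.~Wise, arXiv:2507.05326.

\bibitem{Niu}
J.~Niu, \emph{Refined convergence for genus-two pseudo-holomorphic maps}, Ph.D. thesis, Stony Brook University, 2016.

\bibitem{RS-construct}
F.~Rezaee and M.~Swaminathan, \emph{Constructing smoothings of stable maps}, arXiv:2309.12936.

\bibitem{RS}
F.~Rezaee and M.~Swaminathan, \emph{An obstruction to smoothing stable maps}, arXiv:2407.01845.

\bibitem{Vakil}
R.~Vakil, \emph{The enumerative geometry of rational and elliptic curves in projective space}, J. Reine Angew. Math. \textbf{529} (2000).

\bibitem{Zinger}
A.~Zinger, \emph{A sharp compactness theorem for genus-one pseudo-holomorphic maps}, Geom. Topol. \textbf{13} (2009).

\end{thebibliography}

\end{document}
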